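# The regular integral blocks of bounded $\mathfrak{sl}_n$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Stroppel described the blocks of cuspidal generalized weight $\mathfrak{sl}_n$-modules. Grantcharov and Serganova extended this to modules with bounded weight multiplicities when the central character is singular or non-integral, and left the regular integral case open. We settle that case for all $n\ge3$ by giving an explicit presentation of every block, for both weight and generalized weight modules. We deduce it from a description of all $\mathfrak{sl}_n$-modules, weight or not, whose annihilator has associated variety in the closure of the minimal nilpotent orbit.

## 1. Introduction

We work over $\mathbb C$. Let $n\ge3$ and $[n]=\{1,\dots,n\}$. Let $\mathfrak g=\mathfrak{sl}_n$, with diagonal Cartan subalgebra $\mathfrak h$, root lattice $Q$, enveloping algebra $U$ and centre $Z\subset U$.

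A $\mathfrak g$-module is *bounded* if it is finitely generated and is a direct sum of generalized weight spaces of uniformly bounded dimension. Let $\widehat{\mathcal B}$ be the category of bounded modules and $\mathcal B$ its subcategory of weight modules. A bounded module is *cuspidal* if all root vectors act bijectively.

### 1.1. Known results

Mathieu [Ma] classified the simple bounded modules. Infinite-dimensional ones exist only in types A and C [BBL]. The blocks of bounded weight modules in type C were found in [GS1], and the case of $\mathfrak{sl}_2$ is classical. For $\mathfrak{sl}_n$ the best results I know are the following.

* Grantcharov and Serganova [GS2] described the cuspidal blocks of $\mathcal B$. Mazorchuk and Stroppel [MS, Theorem 1] described the cuspidal blocks of $\widehat{\mathcal B}$ and identified the regular integral ones with deformations of a Brauer tree algebra. For related results on minimal $W$-algebras see [LL, P2].
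* Grantcharov and Serganova [GS3] described all singular and non-integral blocks of $\mathcal B$ and $\widehat{\mathcal B}$. They write: "The case of general bounded modules with regular integral central character remains open in general."
* Gelfand–Tsetlin modules are governed by KLRW algebras [KTWWY]. A derived category of integral generalized weight modules with finite multiplicities, on which $Z$ acts trivially, is described in [BM]. To my knowledge, no presentation of the bounded blocks has been extracted from either theory.

The open case has two difficulties. Several primitive ideals occur in one block, and finite-dimensional modules have extensions with infinite-dimensional ones.

### 1.2. The algebras

Paths are composed from right to left.

**The algebra $B$.** Grade $\mathbb C\langle a,b\rangle/(a^2,b^2)$ by giving $a$ weight $1$ and $b$ weight $-1$. The element $t=ab+ba$ is central, and $1,a,b,ab$ is a $\mathbb C[t]$-basis. Let $B$ be the algebra with vertices $1,\dots,n-1$ for which $e_kBe_j$ is the part of weight $k-j$.

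Thus $B$ has arrows $a:j\to j+1$ and $b:j+1\to j$. The loops $ab$ and $ba$ are defined at every vertex, including the two ends. The vertices and arrows generate $B$ over $\mathbb C[t]$. The $\mathbb C[t]$-module $e_kBe_j$ is free of rank $2,1,0$ for $|j-k|=0,1,\ge2$ respectively. This is the cuspidal algebra of [GS2, MS], and $B/tB$ is the Brauer tree algebra $A^{n-1}$ of [MS].

**The algebras $\Gamma_S$.** Let $S\subseteq[n]$ and $R=\mathbb C[z_1,\dots,z_n]$. Consider the Clifford algebra over $R$ with anticommuting generators $\gamma_i$ ($i\in S$) and $\gamma_i^2=z_i$. Let $\mathcal P_S$ be the set of all subsets of $S$, except that $\varnothing$ and $[n]$ are omitted when $S=[n]$. Let $H_S$ be the algebra with vertex set $\mathcal P_S$, with
$$e_JH_Se_I=R\prod_{i\in I\triangle J}\gamma_i,$$
and with the Clifford multiplication. Put
$$\Gamma_S=H_S\otimes_{\mathbb C[t]}B,\qquad t=z_1+\dots+z_n.$$
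Its vertices are the pairs $(I,j)$. Its *arrows* are $a$, $b$ and $\gamma_i:(I,j)\to(I\triangle\{i\},j)$.

**The algebra $\Gamma^*$.** Adjoin to $\Gamma_{[n]}$ a vertex $*$ and, for each $I\in\mathcal P_{[n]}$, arrows
$$u_I:*\to(I,|I|),\qquad v_I:(I,|I|)\to *.$$
Impose the relations
$$\sum_{i\in I}\gamma_iu_{I\setminus i}=bu_I,\qquad \sum_{i\in I}v_{I\setminus i}\gamma_i=v_Ia\qquad(|I|\ge2),\tag{1}$$
$$\sum_{k\notin I}\gamma_ku_{I\cup k}=au_I,\qquad \sum_{k\notin I}v_{I\cup k}\gamma_k=v_Ib\qquad(|I|\le n-2),\tag{2}$$
$$(-1)^{|I|}u_Jv_I=\begin{cases}\sum_{i\in I}z_i-ba&J=I,\\ \gamma_k\gamma_i&J=(I\setminus i)\cup k,\quad i\in I,\ k\notin I,\\ -\gamma_ka&J=I\cup k,\quad k\notin I,\\ \gamma_ib&J=I\setminus i,\quad i\in I,\\ 0&\text{otherwise.}\end{cases}\tag{3}$$

Give the arrows degree $1$ and the $z_i$ degree $2$. A module is *nilpotent* if all elements of large degree kill it. For these algebras this is equivalent to the $z_i$ acting nilpotently.

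### 1.3. New results

By translation it suffices to treat the trivial central character. Identify $\mathfrak h^*$ with $\{c\in\mathbb C^n:\sum c_i=0\}$. Let $\widehat{\mathcal B}_c\supset\mathcal B_c$ be the subcategories of $\widehat{\mathcal B}\supset\mathcal B$ with generalized trivial central character and weights in $c+Q$. Put $S=\{i:c_i\in\mathbb Z\}$. Let $\Gamma=\Gamma_S$ if $S\ne[n]$, and $\Gamma=\Gamma^*$ if $S=[n]$.

**Theorem 1.** *The category $\widehat{\mathcal B}_c$ is equivalent to the category of finite-dimensional nilpotent $\Gamma$-modules. Under this equivalence $\mathcal B_c$ corresponds to the modules over the quotient $\overline\Gamma$ of $\Gamma$ by $z_1=\dots=z_n$ and, when $S=[n]$, by*
$$\sum_I(-1)^{|I|}\Big(\sum_{i\in I}h_i\Big)v_Iu_I=0\qquad\text{for all }h\in\mathbb C^n\text{ with }\textstyle\sum h_i=0.\tag{4}$$
*Both categories are indecomposable. They have $2^{|S|}(n-1)$ simple objects if $S\neq[n]$, and $(2^n-2)(n-1)+1$ if $S=[n]$.*

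The cuspidal blocks are the case $S=\varnothing$. There $\Gamma=B\otimes\mathbb C[z_2,\dots,z_n]$ and $\overline\Gamma=B$, and we recover the equivalences of [MS, Theorem 1(iii),(iv)]. The cases $S\ne\varnothing$ solve the problem of [GS3]. Together with the results of §1.1, this completes the description of the blocks of bounded weight modules over all finite-dimensional simple complex Lie algebras.

**Theorem 2.** *Let $S\neq\varnothing$.*

*(a) For two simple objects of $\mathcal B_c$, the space $\operatorname{Ext}^1_{\mathcal B}$ has dimension $1$ if their vertices are joined by an arrow, and is zero otherwise.*

*(b) For $n\ge4$ the algebra $\overline\Gamma$ is quadratic, with the relations listed in §7.*

*(c) The category $\mathcal B_c$ is wild.*

Cuspidal blocks of $\mathcal B$ are tame [GS2], so they are its only tame regular integral blocks.

Theorem 1 comes from a result with no weight hypothesis and no finite generation hypothesis. Call a $\mathfrak g$-module $M$ *small* if $Z$ acts through a finite-dimensional quotient and $\operatorname{GKdim}(U/\operatorname{Ann}M)\le2n-2$, the dimension of the minimal nilpotent orbit.

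Let $D=\bigoplus_k D_k$ be the Weyl algebra in $x_1,\dots,x_n$, graded by $\deg x_i=1=-\deg\partial_i$. Put $E=\sum x_i\partial_i$ and map $U$ to $D_0$ by $e_{ik}\mapsto x_i\partial_k$. For $\sigma\in\mathbb C$ let $\chi_\sigma$ be the central character of $A_\sigma=D_0/(E-\sigma)$. Let $\mathcal M_\sigma$ be the category of small modules with generalized central character $\chi_\sigma$. Call $\sigma$ *irregular* if $\sigma\notin\mathbb Z$ or $\sigma\in\{-1,\dots,1-n\}$.

**Theorem 3.** *Each nonzero central character component of the category of small modules is equivalent to $\mathcal M_\sigma$, with $\sigma$ irregular or $\sigma=0$.*

*(a) For irregular $\sigma$, the category $\mathcal M_\sigma$ is the category of $D_0$-modules on which $E-\sigma$ is nilpotent.*

*(b) The category $\mathcal M_0$ is equivalent to the category of quadruples $(K,V,\alpha,\beta)$ of the following kind: $K$ is a $\mathbb D\otimes_{\mathbb C[t]}B$-module on which $t$ is nilpotent, $V$ is a vector space, and*
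$$F(K)\xrightarrow{\ \alpha\ }V\xrightarrow{\ \beta\ }G(K)$$
*are linear maps with $\beta\alpha=\nu$.*

The matrix algebra of differential operators $\mathbb D$ is defined in §4. Formulas for $F$, $G$, $\nu$ and the $\mathfrak g$-action on $V$ are given in §5.

The use of translation to the walls follows [GS2, MS]. The operators $d,\iota$ below come from the Howe pair $(\mathfrak{gl}_n,\mathfrak{gl}(1|1))$. The form of the gluing in (b) is that of MacPherson and Vilonen [MV]. For bounded modules, (a) is due to [GS3], where it is also deduced from the cuspidal case, by a different method.

## 2. Standard facts

Small modules are closed under subquotients, extensions and tensoring with finite-dimensional modules.

Bounded modules are small. Indeed, a bounded module $M$ is generated by a finite sum $M'$ of generalized weight spaces, and $M'$ is $Z$-stable. Applying elements of $U$ of degree at most $k$ to $M'$ produces $O(k^{n-1})$ weights, so $\operatorname{GKdim}M\le n-1$. Now apply the Gabber–Joseph inequality $\operatorname{GKdim}(U/\operatorname{Ann}M)\le2\operatorname{GKdim}M$ [KL, Ch. 9].

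Write central characters as multisets $\lambda+\rho$ up to a common shift, where $\rho=(n-1,\dots,0)$. Then $\chi_\sigma$ is $\{\sigma+n-1,n-2,\dots,0\}$. Put $\Lambda^j=\Lambda^j\mathbb C^n$. We use the following known facts.

**(F1)** The map $U\to A_\sigma$ is onto, and $A_\sigma$ is a Noetherian domain of GK dimension $2n-2$. (Its associated graded ring is the coordinate ring of the minimal orbit closure.) Denote the kernel by $\mathcal J_\sigma$.

**(F2)** Suppose a primitive quotient of $U$ with central character $\chi$ has GK dimension at most $2n-2$. Then $\chi$ has $n-1$ distinct entries with integer differences. If $\chi$ is not regular integral, there is only one such quotient. This is a special case of Joseph's classification of primitive ideals in type A; see [Ja] and [P1, §7].

**(F3)** Translation between dominant weights with integral difference and equal stabilizers is an equivalence between the categories of modules with the corresponding generalized central characters [BG, Theorem 4.1]. It preserves small, bounded and weight modules. With (F2), this gives the first sentence of Theorem 3.

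**(F4)** For $1\le j\le n-1$, let $\theta_j:\mathcal M_0\to\mathcal M_{-j}$ send $M$ to the $\chi_{-j}$-component of $(\Lambda^j)^*\otimes M$. This is translation to the $j$-th wall. The only simple module killed by all $\theta_j$ is $\mathbb C$. This is the usual property of the $\tau$-invariant [Ja].

**(F5)** Every singular or non-integral block of cuspidal weight modules is equivalent to the category of finite-dimensional $\mathbb C[[x]]$-modules [GS2, Theorem 1.1(a)], [MS, Theorem 1(i)].

A prime ideal of $U$ containing a maximal ideal of $Z$ is primitive [Di, §8.5]. So for irregular $\sigma$, (F1) and (F2) show that $A_\sigma$ is simple. In a Noetherian ring every ideal contains a product of primes lying over it. Hence, for irregular $\sigma$, the category $\mathcal M_\sigma$ consists of the modules killed by a power of $\mathcal J_\sigma$.

Call a module of any dimension *trivial* if $\mathfrak g$ acts by zero. Then:

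$$\text{a module }M\in\mathcal M_0\text{ is killed by all }\theta_j\text{ if and only if it is trivial.}\tag{5}$$

For the nontrivial direction we may assume $M$ is cyclic. The submodule $\mathfrak gM$ is finitely generated, and $\mathfrak g(\mathfrak gM)=\mathfrak gM$ because $\mathfrak g=[\mathfrak g,\mathfrak g]$. If it were nonzero, it would have a nontrivial simple quotient, contrary to (F4).

## 3. Irregular central characters

The following standard ring-theoretic argument lets us test statements on a single module.

**Lemma 4.** *Let $A$ be a simple Noetherian domain and $L\neq0$ a left $A$-module. Let $P,P'$ be $(U,A)$-bimodules that are finitely generated on each side.*

*(i) If $P\otimes_AL=0$, then $P=0$.*

*(ii) If $P'$ is flat over $A$ and a bimodule map $\varphi:P\to P'$ induces a bijection $P\otimes_AL\to P'\otimes_AL$, then $\varphi$ is bijective.*

*Proof.* (i) The torsion submodule of $P_A$ is a sub-bimodule, so it has finitely many left generators. Their right annihilators have nonzero intersection, since $A$ is an Ore domain. The right annihilator of the torsion submodule is therefore a nonzero two-sided ideal, and $P_A$ is torsion-free.

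A finitely generated torsion-free module over a Noetherian domain embeds in a free module. So if $P\ne0$, the images of all maps $P_A\to A_A$ span a nonzero two-sided ideal. Then $A$ is a quotient of some $P^r$, and $L$ is a quotient of $(P\otimes_AL)^r$.

(ii) By (i), $\varphi$ is onto. Flatness of $P'$ gives $(\ker\varphi)\otimes_AL=0$, and (i) applies again. ∎

*Proof of Theorem 3(a).* Write $A=A_\sigma$ and $\mathcal J=\mathcal J_\sigma$. Suitably normalized, the quadratic and cubic Casimir elements map to $E(E+n)$ and $E(E+n)(2E+n)$. The derivatives of these two polynomials have no common zero. So some $\zeta\in Z$ maps to a polynomial $f(E)$ with $f(\sigma)=0$ and $f'(\sigma)\ne0$. We claim that
$$\mathcal J=\mathcal J^2+U\zeta.\tag{6}$$

Choose $\mu\in(\mathbb C\setminus\mathbb Z)^n$ with $\sum\mu_i=\sigma$, and let $\mathfrak m\subset U(\mathfrak h)$ be the corresponding maximal ideal. Each weight space of $D_0$ is free of rank one over $\mathbb C[x_1\partial_1,\dots,x_n\partial_n]=U(\mathfrak h)[E]$. Hence $A$ is a free right $U(\mathfrak h)$-module, and $L=A/A\mathfrak m$ is the simple cuspidal module with basis $x^{m}$, $m\in\mu+Q$.

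On any weight $A$-module with weights in $\mu+Q$, the operators $e_{ik}e_{ki}=x_i\partial_i(x_k\partial_k+1)$ are invertible. So root vectors act bijectively on it, and its simple subquotients are isomorphic to $L$.

Put $A'=U/(\mathcal J^2+U\zeta)$ and $P=\mathcal J/(\mathcal J^2+U\zeta)$. The sequence $0\to P\to A'\to A\to0$ splits as a sequence of right $U(\mathfrak h)$-modules. Thus the weight module $\widetilde L=A'/A'\mathfrak m$ fits into an exact sequence
$$0\to P\otimes_AL\to\widetilde L\to L\to0,\qquad P\otimes_AL=\mathcal J\widetilde L.$$
As a right module, $P$ is generated by a finite-dimensional $\operatorname{ad}\mathfrak g$-stable subspace $P_0$. So $P\otimes_AL$ is a quotient of $P_0\otimes L$. It follows that $\widetilde L$ is cuspidal and lies in the block of $L$.

Under (F5), $\zeta$ acts on this block by a power series $g(x)$ with $g(0)=0$. The weight module $D_0/(D_0\mathfrak m+D_0(E-\sigma)^2)$ is a self-extension of $L$ on which $\zeta$ is nonzero. Hence $g'(0)\neq0$, and every module in the block killed by $\zeta$ is semisimple. In particular $\mathcal J\widetilde L=0$. Lemma 4(i) gives $P=0$, which is (6).

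By (6), multiplication by $\zeta^k$ maps $A$ onto $\mathcal J^k/\mathcal J^{k+1}$. Its composite with
$$\mathcal J^k/\mathcal J^{k+1}\to(E-\sigma)^kD_0/(E-\sigma)^{k+1}D_0\cong A$$
is multiplication by $f'(\sigma)^k$. Both maps are therefore bijective. Hence $U/\mathcal J^r\cong D_0/(E-\sigma)^r$ for all $r$. ∎

## 4. Differential forms and translation

Let $\mathbb D$ be the algebra with vertices $1,\dots,n-1$ and $e_k\mathbb De_j=D_{j-k}$. A $\mathbb D$-module is a tuple $N=(N_1,\dots,N_{n-1})$, where $N_j$ should be thought of as having degree $-j$. The element $t=\sum_j(E+j)e_j$ is central. Let $\mathcal N$ be the category of $\mathbb D$-modules on which $t$ is nilpotent.

At the vertex $j$, the elements $\sum x_i\partial_i=t-j$ and $\sum\partial_ix_i=t+n-j$ are invertible modulo $t^r$. So each $e_j$ generates the unit ideal of $\mathbb D/t^r\mathbb D$. By Morita theory and Theorem 3(a), the functor $N\mapsto N_j$ is an equivalence $\mathcal N\to\mathcal M_{-j}$.

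Let $\Lambda=\bigoplus\Lambda^j$ have generators $\xi_i$, and let $\xi_i^*$ be the dual odd derivations. An element $X\in\mathfrak g$ acts on $\Lambda$ by $y_X=\sum X_{ik}\xi_i\xi_k^*$. In $\operatorname{End}(\Lambda)\otimes D$ put
$$d=\sum_i\xi_i\partial_i,\qquad\iota=\sum_i\xi_i^*x_i.$$
These operators commute with the diagonal action of $\mathfrak g$. They satisfy $d^2=\iota^2=0$ and $d\iota+\iota d=E+\sum\xi_i\xi_i^*$.

For $N\in\mathcal N$ define the $\mathfrak g$-modules
$$\Omega^jN=\Lambda^j\otimes N_j\qquad(1\le j\le n-1).$$
On them $d\iota+\iota d$ acts as $t$. So $B$ acts naturally on $\bigoplus_j\Omega^jN$ by $a\mapsto d$, $b\mapsto\iota$. We always use the letters $d,\iota$ for this action.

Let $\Theta_j:\mathcal M_0\to\mathcal N$ be $\theta_j$ followed by the inverse of the equivalence $N\mapsto N_j$. It is exact, and
$$\operatorname{Hom}(\Omega^jN,M)=\operatorname{Hom}(N,\Theta_jM),\qquad\operatorname{Hom}(M,\Omega^jN)=\operatorname{Hom}(\Theta_jM,N).\tag{7}$$

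**Proposition 5.** *For $N\in\mathcal N$ we have $\Omega^jN\in\mathcal M_0$. The natural map*
$$\eta:e_jBe_k\otimes_{\mathbb C[t]}N\longrightarrow\Theta_k\Omega^jN,$$
*adjoint to the action of $e_jBe_k$ by maps $\Omega^kN\to\Omega^jN$, is an isomorphism.*

*Proof.* We first treat the object $L\in\mathcal N$ for which $L_j$ is the degree $-j$ part of $\mathbb C[x_1^{\pm1},x_2,\dots,x_n]$. Let $\Delta(-)$ denote parabolic induction from the Levi subalgebra $\mathfrak l$ with blocks $(1,n-1)$. Then $L_j=\Delta(\mathbb C_{-j\varepsilon_1})$, generated by $x_1^{-j}$. It is simple, since the operators $x_1\partial_i$ take any monomial to a nonzero multiple of $x_1^{-j}$.

For $0\le r\le n-1$ put $W_r=\mathbb C_{-r\varepsilon_1}\otimes\Lambda^r\mathbb C^{n-1}$. These are pairwise non-isomorphic simple $\mathfrak l$-modules, and
$$\Lambda^j\otimes\mathbb C_{-j\varepsilon_1}=W_{j-1}\oplus W_j.$$
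The highest weight of $W_r$ plus $\rho$ is a permutation of $\rho$. By the tensor identity, $\Omega^jL$ is filtered by $\Delta(W_{j-1})$ and $\Delta(W_j)$. So it lies in $\mathcal M_0$.

Similarly, $(\Lambda^k)^*\otimes\Omega^jL$ is filtered by the $\Delta(W)$, where $W$ runs over the simple summands of $(\Lambda^k)^*\otimes(W_{j-1}\oplus W_j)$. The highest weight $\lambda$ of such a $W$ has coordinate sum $-k$. Thus $\Delta(W)$ has central character $\chi_{-k}$ exactly when $\lambda+\rho$ is a permutation of $(n-1-k,n-2,\dots,0)$. The last $n-1$ entries of $\lambda+\rho$ are strictly decreasing, so this forces $\lambda=-k\varepsilon_1$. Therefore $\Theta_k\Omega^jL$ has length
$$\dim\operatorname{Hom}_{\mathfrak l}(W_{k-1}\oplus W_k,\;W_{j-1}\oplus W_j).$$
This equals the rank of $e_jBe_k$.

The vector $d\iota(\xi_1\cdots\xi_j\otimes x_1^{-j-1}x_n)$ contains the term $\xi_n\xi_2\cdots\xi_j\otimes x_1^{-j}$ with coefficient $1$. As $t=0$ on $L$, the operator $d\iota=-\iota d$ is nonzero with square zero on each $\Omega^jL$. Hence the basis of $e_jBe_k$ acts by linearly independent maps: $1$ and $d\iota$ if $j=k$, and $d$ or $\iota$ if $|j-k|=1$. Since $L$ is simple with $\operatorname{End}L=\mathbb C$, the map $\eta_L$ is injective. By the length count it is bijective.

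Now let $N$ be arbitrary. All functors involved are exact, so we may assume $tN=0$. Such objects $N$ correspond to modules $N_j$ over $A=A_{-j}$.

The central character components of the bimodule $\Lambda^j\otimes A$ are finitely generated on each side. Those other than the $\chi_0$-component vanish after tensoring with $L_j$, so they are zero by Lemma 4(i). This proves $\Omega^jN\in\mathcal M_0$.

By naturality, the $k$-th component of $\eta$ is $\varphi\otimes_AN_j$ for a bimodule map $\varphi:P\to P'$. Here $P$ is a finite sum of copies of $D_{j-k}\otimes_{D_0}A$, and $P'$ is a direct summand of $(\Lambda^k)^*\otimes\Lambda^j\otimes A$. Both are finitely generated on each side, and $P'_A$ is projective. Lemma 4(ii), with the test module $L_j$, finishes the proof. ∎

## 5. Proof of Theorem 3(b)

Let $\mathcal K$ be the category of $\mathbb D\otimes_{\mathbb C[t]}B$-modules on which $t$ is nilpotent. An object $K$ consists of $K^1,\dots,K^{n-1}\in\mathcal N$ with maps $a:K^j\to K^{j+1}$ and $b:K^{j+1}\to K^j$ satisfying the relations of $B$. On the modules $\Omega^jK^l$, the operators $d,\iota$ change $j$ and the operators $a,b$ change $l$. The two pairs commute.

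Put $T(K)=\bigoplus_{j=1}^{n-1}\Omega^jK^j$. With $j$ running over $1,\dots,n-2$, define
$$F(K)=T(K)\Big/\sum_j\big((d-b)\,\Omega^jK^{j+1}+(\iota-a)\,\Omega^{j+1}K^j\big),$$
$$G(K)=\{(m_j)\in T(K):\ dm_j=bm_{j+1},\ \ \iota m_{j+1}=am_j\}.$$

Call a morphism in $\mathcal M_0$ a *weak isomorphism* if its kernel and cokernel are trivial modules.

**Lemma 6.** *(i) The functor $F:\mathcal K\to\mathcal M_0$ is fully faithful. It has a right adjoint $\Theta=(\Theta_j)_j$, and the counit $F\Theta M\to M$ is a weak isomorphism.*

*(ii) The functors $\operatorname{Hom}(F(K),-)$ and $\operatorname{Hom}(-,G(K))$ turn weak isomorphisms into bijections.*

*Proof.* (i) By adjunction, the left action of $B$ on $\bigoplus\Omega^j$ gives a right action on $\bigoplus\Theta_j$, compatible with $t$. Identify left and right $B$-modules through the anti-involution exchanging $a$ and $b$. Then $\Theta M\in\mathcal K$, with $b$ and $a$ adjoint to $d$ and $\iota$ respectively.

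By (7), a map $T(K)\to M$ is a family of maps $K^j\to\Theta_jM$. It factors through $F(K)$ exactly when the family commutes with $a$ and $b$. So $F$ is left adjoint to $\Theta$.

Apply the exact functor $\Theta_k$ to the presentation of $F(K)$. By Proposition 5, $\Theta_k\Omega^jK^l=K^l\otimes_{\mathbb C[t]}e_jBe_k$. The vertices and arrows generate $B$ over $\mathbb C[t]$, so the resulting cokernel is $K\otimes_BBe_k$. The unit of the adjunction becomes the isomorphism $w\mapsto w\otimes e_k$ from $K^k$ to this cokernel. Thus $F$ is fully faithful.

By the triangle identity, $\Theta$ sends the counit to an isomorphism. Now use (5).

(ii) Each $\Theta_j$ inverts weak isomorphisms. By (7), the assertion holds with $\Omega^jN$ in place of $F(K)$ or $G(K)$. But $F(K)$ is a cokernel, and $G(K)$ a kernel, of a map between finite sums of such modules. ∎

Write $p=d\iota$, $q=\iota d$, $\bar p=ab$ and $\bar q=ba$. These loops are defined at all vertices, and $p+q=\bar p+\bar q=t$. For $X\in\mathfrak g$, define operators on $T(K)$ by
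$$\nu=(-1)^j(p-\bar q-da+\iota b),\qquad Y_X=(-1)^j\,y_X\otimes1\qquad\text{on }\Omega^jK^j.\tag{8}$$
The term $da$ is omitted for $j=n-1$, and $\iota b$ is omitted for $j=1$. The map $\nu$ is $\mathfrak g$-linear, and $[X,Y_{X'}]=Y_{[X,X']}$.

**Lemma 7.** *(i) The operator $\nu$ induces a map $F(K)\to G(K)$.*

*(ii) Regard $Y_X$ as a map $G(K)\to F(K)$. Then $Y_X\nu$ is the action of $X$ on $F(K)$, and $\nu Y_X$ is the action of $X$ on $G(K)$. In particular, $\nu$ is a weak isomorphism.*

*Proof.* (i) We use $d\iota d=td$, $\iota d\iota=t\iota$, and the same relations for $a,b$. They give
$$\nu(dm)=(-1)^{j+1}(\bar pd+qb)m=\nu(bm)\qquad(m\in\Omega^jK^{j+1}),$$
$$\nu(\iota m)=(-1)^{j+1}(\bar q\iota+pa)m=\nu(am)\qquad(m\in\Omega^{j+1}K^j).$$
So $\nu$ factors through $F(K)$.

For $m\in\Omega^jK^j$, the components of $m'=(-1)^j\nu m$ are $m'_{j-1}=\iota bm$, $m'_j=(p-\bar q)m$ and $m'_{j+1}=-dam$. Whenever the indices are in range,
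$$dm'_j=-d\bar qm=bm'_{j+1},\qquad\iota m'_{j+1}=-qam=am'_j,$$
$$dm'_{j-1}=pbm=bm'_j,\qquad\iota m'_j=\iota\bar pm=am'_{j-1}.$$
The other conditions defining $G(K)$ read $0=0$.

(ii) Write $y=y_X$. We have $[y,d]=\sum X_{ik}\xi_i\partial_k$, and the anticommutator of $\iota$ with $\xi_i\partial_k$ is $x_i\partial_k+\xi_i\xi_k^*$. So the diagonal action of $X$ is
$$X=\iota[y,d]+[y,d]\iota=yp-qy+\iota yd-dy\iota.\tag{9}$$
Since $X$ is traceless, $y$ vanishes on $\Lambda^0$ and $\Lambda^n$. Hence $dy\iota=0$ for $j=1$ and $\iota yd=0$ for $j=n-1$. These are exactly the terms omitted at the two ends in the following computations.

Let $m\in\Omega^jK^j$, and write $\equiv$ for equality in $F(K)$. For $j\le n-2$ we have $bam\equiv dam=adm\equiv\iota dm$. For $j\ge2$ we similarly have $\bar pm\equiv pm$. Thus $\bar qm\equiv qm$ for every $j$. Therefore
$$Y_X\nu m=(yp-\bar qy+ayd-by\iota)m\equiv(yp-qy+\iota yd-dy\iota)m=Xm.$$

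For $m=(m_j)\in G(K)$, the defining equations give $\bar qm_j=qm_j$ in the same way. Hence
$$(\nu Y_Xm)_j=(p-\bar q)ym_j-dy\,am_{j-1}+\iota y\,bm_{j+1}=(py-yq-dy\iota+\iota yd)m_j.$$
Since $p+q=t$ commutes with $y$, we have $py-yq=yp-qy$. By (9) the last expression is $Xm_j$. ∎

We can now prove Theorem 3(b). A morphism of quadruples is a pair $(\varphi,f)$, where $\varphi:K\to K'$ is a morphism in $\mathcal K$ and $f:V\to V'$ is linear, such that $f\alpha=\alpha'F(\varphi)$ and $\beta'f=G(\varphi)\beta$.

**The functor.** Given a quadruple, let $X\in\mathfrak g$ act on $V$ by
$$X_V=\alpha\,Y_X\,\beta.\tag{10}$$
By Lemma 7, $X_V\alpha=\alpha X$ and $\beta X_V=X\beta$. Consequently
$$[X_V,X'_V]=\alpha[X,Y_{X'}]\beta=[X,X']_V.$$
So $V$ is a $\mathfrak g$-module, and $\alpha,\beta$ are $\mathfrak g$-linear. By (10), $\ker\beta$ and $\operatorname{coker}\alpha$ are trivial modules. Thus $V\in\mathcal M_0$. As $\ker\alpha\subset\ker\nu$, the map $\alpha$ is a weak isomorphism. Morphisms of quadruples give $\mathfrak g$-linear maps by (10).

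**Full faithfulness.** Let $f:V\to V'$ be $\mathfrak g$-linear. By Lemma 6 there is a unique $\varphi$ with $f\alpha=\alpha'F(\varphi)$. Then
$$\beta'f\alpha=\nu F(\varphi)=G(\varphi)\nu=G(\varphi)\beta\alpha.$$
Lemma 6(ii) gives $\beta'f=G(\varphi)\beta$.

**Essential surjectivity.** Given $M\in\mathcal M_0$, let $K=\Theta M$ and let $\alpha:F(K)\to M$ be the counit. By Lemma 6 there is a unique $\mathfrak g$-linear $\beta:M\to G(K)$ with $\beta\alpha=\nu$. The map
$$\mathfrak g\otimes M\to M,\qquad X\otimes m\mapsto Xm-\alpha Y_X\beta m$$
is $\mathfrak g$-linear. It vanishes on $\mathfrak g\otimes\operatorname{im}\alpha$ by Lemma 7(ii). So it factors through $\mathfrak g\otimes\operatorname{coker}\alpha$, a sum of copies of the adjoint module. Their central character is not $\chi_0$, so the map is zero. Thus (10) recovers the action on $M$. ∎

## 6. Proof of Theorem 1

For $N\in\mathcal N$ and $m\in\mathbb C^n$, let $N(m)$ be the joint generalized eigenspace of the $x_i\partial_i$ with eigenvalues $m_i$. Let $\mathcal N_c$ consist of those $N$ that are direct sums of finite-dimensional spaces $N(m)$ with $m\in c+\mathbb Z^n$. Only $m$ with $-n<\sum m_i<0$ can occur. On $N(m)$ put $z_i=x_i\partial_i-m_i$. The $z_i$ are endomorphisms of $N$ with sum $t$. Write $\varepsilon_I=\sum_{i\in I}\varepsilon_i$.

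The next lemma is known [MVdB, GS3]. We recall the proof to fix signs.

**Lemma 8.** *The category $\mathcal N_c$ is $R$-linearly equivalent to the category of finite-dimensional nilpotent $H_S$-modules. For $N\in\mathcal N_c$, each $N_j$ is bounded. If $S=[n]$, the space at the vertex $I$ is $N(-\varepsilon_I)$, and*
$$(\xi_i\partial_i+\xi_i^*x_i)(\xi_I\otimes w)=\xi_{I\triangle\{i\}}\otimes\gamma_iw,\tag{11}$$
*where $\xi_I$ is the increasing product of the $\xi_k$, $k\in I$.*

*Proof.* Consider the category with objects $m\in c+\mathbb Z^n$, whose morphisms $m\to m'$ are the elements of weight $m'-m$ in $D$. Each morphism space is free of rank one over $R$. Complete these spaces at $z=0$. The result is a completed tensor product of $n$ categories in one variable.

In one variable, both composites of $x:m\to m+1$ and $\partial:m+1\to m$ equal $z+m+1$. So these maps are invertible unless $m=-1$. A skeleton of the $i$-th factor therefore has one object if $i\notin S$. If $i\in S$, it has the two objects $0,-1$, joined by two arrows whose composites are $z_i$.

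Thus the isomorphism class of $m$ is determined by $I=\{i\in S:m_i<0\}$. If $S\ne[n]$, every $I\subseteq S$ occurs for some $m$ with $-n<\sum m_i<0$, because we can adjust a non-integral coordinate. If $S=[n]$, exactly the sets $I\neq\varnothing,[n]$ occur, with representatives $-\varepsilon_I$.

The objects of $\mathcal N_c$ are the representations of the full subcategory $-n<\sum m_i<0$ with finite-dimensional spaces and nilpotent $z_i$. Multiply the arrow in direction $i$ at $I$ by $(-1)^{\#\{k\in I:\,k<i\}}$. This identifies a skeleton of that subcategory with the completion of $H_S$, and gives (11). The skeleton is finite, so each $N_j$ has finite length and bounded multiplicities. ∎

By Lemma 8, the objects $K\in\mathcal K$ with all $K^j\in\mathcal N_c$ are the finite-dimensional nilpotent $\Gamma_S$-modules. For such $K$, the space $\xi_I\otimes K^j(m)\subset T(K)$ has generalized weight $m+\varepsilon_I$, so $T(K)\in\widehat{\mathcal B}_c$.

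Conversely, let $M\in\widehat{\mathcal B}_c$. Each $\theta_jM$ is bounded, and $E+j$ is nilpotent on it. Its weights, lifted to $\mathbb C^n$ with coordinate sum $-j$, lie in $c+\mathbb Z^n$. So $\Theta_jM\in\mathcal N_c$.

**The case $S\ne[n]$.** Here $0\notin c+Q$, so weak isomorphisms in $\widehat{\mathcal B}_c$ are isomorphisms. By Lemma 6, $F$ is the required equivalence.

**The case $S=[n]$.** Write $M=M^0\oplus M^{\ne0}$ for the decomposition into the generalized zero weight space and the sum of the others. In the quadruple of $M\in\widehat{\mathcal B}_c$, the maps $\alpha,\beta,\nu$ are bijective in nonzero weights. The quadruple is therefore determined functorially by $K$ and the factorization
$$F(K)^0\xrightarrow{\ \alpha^0\ }V^0\xrightarrow{\ \beta^0\ }G(K)^0,\qquad\beta^0\alpha^0=\nu,\tag{12}$$
where $V^0=M^0$ is finite-dimensional.

Conversely, take any factorization (12) with $\dim V^0<\infty$. Put $V=V^0\oplus F(K)^{\neq0}$, $\alpha=\alpha^0\oplus\mathrm{id}$ and $\beta=\beta^0\oplus\nu$. Theorem 3(b) makes $V$ a $\mathfrak g$-module. It is an extension of a submodule of $T(K)$ by the finite-dimensional trivial module $\ker\beta^0$. So $V\in\widehat{\mathcal B}_c$, and its generalized zero weight space is $\beta^{-1}(G(K)^0)=V^0$. These two constructions are mutually inverse.

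It remains to write (12) in components. Let $V_{I,l}=K^l(-\varepsilon_I)$ be the space at the vertex $(I,l)$. Then
$$(\Omega^jK^l)^0=\bigoplus_{|I|=j}\xi_I\otimes V_{I,l}.$$
By (11), on the summand indexed by $I$ we have
$$d=\sum_{k\notin I}\gamma_k,\qquad\iota=\sum_{i\in I}\gamma_i,\qquad p=\sum_{i\in I}z_i+\sum_{i\in I,\ k\notin I}\gamma_k\gamma_i.$$

A map $V^0\to T(K)^0$ is a family $u_I:V^0\to V_{I,|I|}$. It lands in $G(K)$ exactly when the left-hand relations in (1) and (2) hold. A map $T(K)^0\to V^0$ is a family $v_I:V_{I,|I|}\to V^0$. It factors through $F(K)^0$ exactly when the right-hand relations hold. By (8), the equation $\beta^0\alpha^0=\nu$ is (3). So our data are precisely the finite-dimensional nilpotent $\Gamma^*$-modules, with $V^0$ at the vertex $*$.

**Weight modules.** The nilpotent part of $h=\operatorname{diag}(h_i)\in\mathfrak h$ acts on $\theta_jM$ as $\sum h_iz_i$. If $M$ is a weight module, so is each $\theta_jM$, and hence $z_1=\dots=z_n$ on $K=\Theta M$.

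Conversely, if the $z_i$ are equal, then $T(K)$ is a weight module and $\mathfrak h$ acts semisimply on $M^{\neq0}$. For $S\ne[n]$ this is all of $M$. For $S=[n]$, formula (10) shows that $h$ acts on $M^0$ by the left-hand side of (4). This proves the description of $\mathcal B_c$.

Finally, $\Gamma$ and $\overline\Gamma$ are non-negatively graded, with degree zero part spanned by the vertices. So their simple nilpotent modules correspond to the vertices. Each arrow gives a non-split extension in $\mathcal B_c$, and the graph of arrows is connected. Hence both categories are indecomposable. ∎

## 7. Proof of Theorem 2

Write $z$ for the common image of the $z_i$, so that $t=nz$. A *geodesic* from $I$ to $J$ is a path in $\mathcal P_S$ that uses each $\gamma_i$ with $i\in I\triangle J$ once, and no other arrows.

Geodesics always exist. This is clear for $S\ne[n]$. For $S=[n]$, pass through $I\cap J$ if it is nonempty, or through $I\cup J$ if it is not $[n]$. If $J$ is the complement of $I$, first take any arrow out of $I$.

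**(a)** Since $S\ne\varnothing$, some arrow $\gamma_i$ starts at each vertex $(I,j)$, and $z=\gamma_i^2$ there. Together with the existence of geodesics, this shows that the vertices and arrows generate $\overline\Gamma$. The arrows are a basis of its degree one part. This gives (a).

**(b)** Let $n\geq4$. Let $\Gamma'$ be the path algebra on the arrows $a,b,\gamma_i$, modulo the following relations:

* $\gamma_i\gamma_k=-\gamma_k\gamma_i$ for $i\ne k$, whenever both paths exist;
* all loops $\gamma_i^2$ existing at a given vertex are equal, and we call this loop $z$;
* $a\gamma_i=\gamma_ia$, $b\gamma_i=\gamma_ib$ and $a^2=b^2=0$;
* $ab+ba=nz$ at $(I,j)$ for $1<j<n-1$.

We show that the surjection $\Gamma'\to\Gamma_S/(z_i-z_k)$ is bijective. This proves (b), since the additional relations (1)–(4) for $S=[n]$ have degree two.

The element $z$ is central in $\Gamma'$. In the target, the space from $(I,j)$ to $(J,k)$ is free over $\mathbb C[z]$ of the same rank as $e_kBe_j$. It suffices to span the corresponding space of $\Gamma'$ by that many elements.

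Each path is the product of a path in $a,b$ and a path in the $\gamma_i$. Since $n\ge4$, each edge $\{j,j+1\}$ has an endpoint different from $1$ and $n-1$. Hence $aba=nza$ and $bab=nzb$, which gives the required bound for paths in $a,b$.

It remains to show that each path in the $\gamma_i$ from $I$ to $J$ is $\pm z^r$ times a fixed geodesic. First we prove, by induction on length, that any two geodesics from $I$ to $J$ agree up to sign. Let their last arrows be $\gamma_i$ and $\gamma_k$.

* If $i=k$, use induction.
* If $i\neq k$ and $J\triangle\{i,k\}\in\mathcal P_S$, induction lets us assume that both geodesics start with the same path to $J\triangle\{i,k\}$. Apply the first relation.
* Otherwise $S=[n]$ and, after taking complements if necessary, $J=\{i,k\}$ and $I\cap J=\varnothing$. Choose $l\in I$. As $n\ge4$, we have $J\cup\{l\}\in\mathcal P_S$, so some geodesic ends with $\gamma_l$. By the previous case it agrees up to sign with both given ones.

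Now follow a geodesic from $I$ to $J$ by an arrow $\gamma_i$. If $i\notin I\triangle J$, the result is a geodesic. Otherwise we may take the geodesic to end with $\gamma_i$, and the result is $\pm z$ times a geodesic. This proves (b).

**(c)** The graph of arrows is bipartite: colour $(I,j)$ by the parity of $|I|+j$, and colour $*$ odd. Set all arrows from odd to even vertices to zero. This exhibits the path algebra of an orientation of the graph as a quotient of $\overline\Gamma$. Unless $n=3$ and $|S|=1$, the graph is connected and properly contains a $4$-cycle. It is then neither Dynkin nor Euclidean, so this quotient is wild.

Let $n=3$ and $|S|=1$. Put $y=a+b$, and write $\gamma$ for the only $\gamma_i$. Then $\overline\Gamma$-modules are the $(\mathbb Z/2)^2$-graded modules over $\mathbb C[\gamma,y]/(y^3-3\gamma^2y)$. They include all graded modules over $C=\mathbb C[\gamma,y]/(\gamma,y)^3$, and $C$ is wild [Dr].

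We use [EN, Proposition 2.3]. It says that wildness passes from a finite-dimensional algebra $C$ to another one $C'$ if there are functors $\Phi:C\text{-mod}\to C'\text{-mod}$ and $\Psi:C'\text{-mod}\to C\text{-mod}$ such that $M$ is a summand of $\Psi\Phi M$ and $\dim\Phi M/\dim M$ is bounded. Let $C'$ be the quotient of $\overline\Gamma$ whose modules are the graded $C$-modules. Take $\Phi M=\mathbb C[(\mathbb Z/2)^2]\otimes M$, and let $\Psi$ forget the grading. Then $\Psi\Phi M$ is the sum of the four sign twists of $M$, so the criterion applies. ∎
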